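# Upper critical dimension six for the dirty Weyl semimetal-to-metal transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $d>2$ dimensions, disorder drives a Weyl or Dirac semimetal into a diffusive metal. The mean-field theory of this transition is the self-consistent Born approximation (SCBA). The upper critical dimension has been placed at four, most recently together with the claim that the dynamic exponent is $z=d/2$ for all $d\ge3$. We show that mean-field theory becomes stable only at $d=6$, because a random potential is a random field conjugate to the order parameter. We use an $N$-orbital lattice model with a Gaussian scalar potential of variance $\sigma^2$. For every $N$, including the usual case $N=1$, we prove that SCBA scaling breaks down at low energy when $d\le5$. For $N=\infty$ and $d\ge4$, we prove that the SCBA equation of state, with a shifted critical coupling, holds down to energies $\sigma^3$ in $d=4$ and $\sigma^6$ in $d=5$. Both scales are sharp up to logarithms. For $d\ge6$ it holds down to $\exp(-\sigma^{-c})$, with exponents $\beta=\nu=1/2$ and $z=3$.

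*Introduction.* A continuous transition is described by mean-field exponents only when the dimension is high enough for fluctuations to be harmless. The threshold is the upper critical dimension $d_u$. It can be sensitive to quenched disorder: a random field raises it from four to six in the Ising model [1].

Weyl semimetals offer a transition driven by disorder alone. Their average density of states (ADOS) vanishes as $|E|^{d-1}$, and within the SCBA it becomes nonzero at $E=0$ beyond a critical disorder [2,3]. Order-parameter field theories and one-loop calculations suggested $d_u=4$ [4,5], and an expansion in $4-d$ has been developed [6]. Li and Roy [7] recently supported $d_u=4$ by the logarithm that the SCBA acquires in $d=4$, and by numerical ADOS up to $d=6$. They report $\nu\approx1/2$ for $d\ge4$ and argue that $z=d/2$ exactly.

Rare regions round the transition at exponentially small scales [8], so criticality is a statement about a scaling window. We therefore ask how far the mean-field window extends when the SCBA is perturbed by a weak random potential. Below $d_u$ it should end at a power of the perturbation, the Ginzburg scale. At and above $d_u$ it should extend beyond every power.

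*Key results.* We answer this question without expanding in the perturbation. Let $m$ be the scattering rate.

- Theorem 1 shows, for any number of orbitals, that SCBA scaling in $d\ge4$ fails once $\sigma^2m^{d-6}$ exceeds a power of $\ln(1/m)$. This happens at small $m$ in $d=4$ and $5$. The SCBA also fails in $d=3$.
- Theorem 2, the main result, is the converse for $N=\infty$. It gives the equation of state and the diffusion length with their amplitudes.

Together they place the change of stability at $d_u=6$.

Theorem 1 is a quantitative, infinite-volume bound of the Chayes–Chayes–Fisher–Spencer and Schwartz–Soffer type [9]. A bound of this kind on $z$ was obtained from an information-theoretic argument in Ref. [10]. The proof of Theorem 2 borrows the stability operator from the theory of Dyson equations [11], and correctors and sensitivity estimates from stochastic homogenization [12].

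*Anticipation from SCBA.* Let $s_j(k)=\sin k_j$ and $s^2=\sum_js_j^2$, and let $\int_k$ be the Brillouin-zone average. Define
$$I_n(m)=\int_k\frac1{(s^2+m^2)^n},\qquad \mathcal D(m)=\frac1{I_1(m)}\int_k\frac{d-s^2}{(s^2+m^2)^2}.$$
At energy $i\eta$ and disorder variance $\Delta$, the SCBA gives the scattering rate $m$, the ADOS $\rho$ and the diffusion length $\ell$ (defined below) through
$$\frac\eta m=1-\Delta I_1(m),\qquad \pi\rho=mI_1(m),\qquad \ell^2=\frac m\eta\,\mathcal D(m).\tag1$$
The critical point is $\Delta_0=1/I_1(0)$. There $\ell\asymp1/m$ and
$$\eta=\eta_0(m):=m\Delta_0[I_1(0)-I_1(m)]\asymp\begin{cases}m^2,&d=3,\\ m^3\ln(e+1/m),&d=4,\\ m^3,&d\ge5.\end{cases}\tag2$$
Here $\asymp$ means equality up to bounded factors. The logarithm in $d=4$ marks where the SCBA exponents stop depending on $d$. It does not show that the SCBA is stable.

A heuristic estimate indicates what to expect. A potential of variance $\sigma^2$, averaged over a volume $\ell^d$, shifts the energy by $\sigma m^{d/2}$. This is negligible compared with $\eta\asymp m^3$ only if $\sigma^2m^{d-6}\ll1$.

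*Lattice model.* The Hamiltonian $\sum_j\Gamma_j\sin k_j$ of Ref. [7], with spinor-independent on-site disorder, splits into identical one-component models under the rotation $\Gamma_1^{x_1}\cdots\Gamma_d^{x_d}$ [13]. Their hopping is
$$D_{x,x\pm e_j}=\pm\frac{(-1)^{x_1+\dots+x_{j-1}}}{2i},\tag3$$
and $D^2$ has symbol $s^2$. The gauge factor $i^{x_1+\dots+x_d}$ makes $D$ real and symmetric. With $N$ orbitals per site, we study
$$H=D+\sum_{x\in\mathbb Z^d}|x\rangle\langle x|\otimes\big(V_x+\sqrt\Delta\,\Omega_x\big).\tag4$$
The $V_x$ are independent centered Gaussians of variance $\sigma^2$. The $\Omega_x$ are independent $N\times N$ matrices from the Gaussian unitary ensemble, with entries of variance $1/N$.

For $N=1$ this is the model of Ref. [7], with Gaussian instead of box disorder. For $N=\infty$ and $\sigma=0$ it is solved by Eq. (1). At finite $N$ a scalar potential is always present, since $\sqrt\Delta\,\mathrm{tr}\,\Omega_x/N$ has variance $\Delta/N^2$.

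*ADOS and diffusion length.* For $\omega=E+i\eta$ with $\eta>0$, let $\mathcal G=(H-\omega)^{-1}$ and
$$g_x=\tfrac1N\mathrm{tr}\,\mathcal G_{xx},\qquad Q_{xy}=\tfrac1N\mathrm{tr}\,\mathcal G_{xy}(\mathcal G_{xy})^\dagger.$$
The Ward identity is $\sum_yQ_{xy}=\mathrm{Im}\,g_x/\eta$. With $\langle\cdots\rangle$ the disorder average, set
$$\rho(\omega)=\frac{\langle\mathrm{Im}\,g_0\rangle}\pi,\qquad \ell^2(\omega)=\frac{\sum_y|y|^2\langle Q_{0y}\rangle}{\sum_y\langle Q_{0y}\rangle}.$$
Thus $\rho$ is the ADOS at resolution $\eta$, and $\ell$ is the distance traveled in a time $1/\eta$. At criticality, $\ell\sim\eta^{-1/z}$ defines $z$.

We use the following standard result [14]. As $N\to\infty$ at fixed $V$, the quantities $g$ and $Q$ converge to the solution of
$$G=(D-\phi)^{-1},\qquad \phi_x=\omega-V_x+\Delta g_x,\qquad g_x=G_{xx},\tag5$$
$$Q=\Delta^{-1}F(1-F)^{-1},\qquad F_{xy}=\Delta|G_{xy}|^2.\tag6$$
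The solution with $\mathrm{Im}\,\phi\ge\eta$ is unique for bounded $V$. The infinite-volume Gaussian case is defined by the locality estimate in Sec. S1. The potential $V$ is not treated in any approximation in Eq. (5).

*Results.* The first theorem limits every scaling window.

**Theorem 1.** Let $1\le N\le\infty$ and $\sigma,\Delta\le C_0$. Suppose that, for some $0<a_1\le a_2<1$,
$$C_0^{-1}t^{a_1}\le\frac{\rho(it\eta)}{\rho(i\eta)}\le C_0t^{a_2}\quad\text{whenever }\eta_*\le\eta\le t\eta\le1.\tag7$$
There is $c>0$, depending only on $d,a_1,a_2,C_0$, such that if $\eta_*\le c$ then
$$[1+\ell(i\eta_*)]^d\ge\frac{c\,\sigma^2}{\eta_*^2\ln(1/\eta_*)}.\tag8$$

The critical SCBA satisfies Eq. (7) with $a_1=1/4$ and $a_2=1/2$. Suppose that $\rho$ and $\ell$ agree with it, up to constant factors, down to $\eta_*=\eta_0(m_*)$. With $\lambda=\ln(1/m_*)$, Eqs. (2) and (8) give
$$\sigma^2\le C\lambda^3m_*^{6-d}\quad(d\ge4),\qquad \sigma^2\le C\lambda m_*\quad(d=3).\tag9$$
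For $d\le5$ and $\sigma>0$, this forbids $m_*\to0$, however $\Delta$ is tuned.

**Theorem 2.** Let $d\ge4$ and $N=\infty$. There are $P,c>0$, depending only on $d$, with the following property. Let $m_*\le c$ and $\lambda=\ln(1/m_*)$, and suppose that
$$\sigma^2\lambda^P\le m_*^{\max(6-d,0)}.\tag{10}$$
Then there is $\Delta_*=\Delta_0+o(1)$ such that $m:=\eta+\pi\Delta\rho(i\eta)$ and $\ell(i\eta)$ satisfy
$$\frac\eta m=[1+o(1)]\,\Delta_0[I_1(0)-I_1(m)]-[1+o(1)]\,I_1(m)(\Delta-\Delta_*),\tag{11}$$
$$\ell^2=[1+o(1)]\,\frac m\eta\,\mathcal D(m),\qquad \pi\rho=[1+o(1)]\,mI_1(m),\tag{12}$$
whenever $\Delta_0/2\le\Delta\le2\Delta_0$, $\eta\ge m_*^4$ and $m_*\le m\le1$. Each $o(1)$ is uniformly $O(1/\lambda)$.

The proof is in the Supplemental Material below. Equation (11) is the SCBA with a shifted critical point. For $d\ge5$ it gives, within the window,

- $\rho\asymp(\Delta-\Delta_*)^{1/2}$ in the metal at negligible broadening, so $\beta=1/2$;
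- $\ell\asymp(\Delta_*-\Delta)^{-1/2}$ in the semimetal, so $\nu=1/2$;
- $\rho\asymp\eta^{1/3}$ and $\ell\asymp\eta^{-1/3}$ at $\Delta_*$, so $z=3$.

Equations (9) and (10) fix the lower end $\eta_*$ of the critical mean-field window:

| $d$ | $\eta_*$ at $N=\infty$, small $\sigma$ |
|---|---|
| $4$ | $\sigma^3$, up to powers of $\ln(1/\sigma)$ |
| $5$ | $\sigma^6$, up to powers of $\ln(1/\sigma)$ |
| $\ge6$ | at most $\exp(-\sigma^{-2/P})$ |

*Proof of Theorem 1.* We take $N$ finite. No constant depends on $N$, so the case $N=\infty$ follows by taking the limit.

**Step 1: the ADOS varies slowly unless $\ell$ is large.** Put $f=\mathrm{Im}\,g_0\in[0,1/\eta]$. Then
$$\partial_Ef=-\sum_y\frac{\partial f}{\partial V_y},\qquad \Big|\frac{\partial f}{\partial V_y}\Big|\le\frac{Q_{0y}+Q_{y0}}2.$$
By Chebyshev's inequality, the sites with $|y|>n$ contribute at most $\langle f\rangle\ell^2/(\eta n^2)$ to $\partial_E\langle f\rangle$.

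For the $n_0\le(2n+1)^d$ remaining sites, Gaussian integration by parts gives $\sqrt{n_0}\,\langle fZ\rangle/\sigma$ up to sign, where $Z$ is a standard Gaussian. Jensen's inequality for the measure weighted by $f$ gives, for all real $t$,
$$e^{t\langle fZ\rangle/\langle f\rangle}\le\frac{\langle fe^{tZ}\rangle}{\langle f\rangle}\le\frac{e^{t^2/2}}{\eta\langle f\rangle}.$$
Optimizing over $t$, we obtain
$$\eta|\partial_E\ln\rho|\le\frac{\ell^2}{n^2}+\frac\eta\sigma(2n+1)^{d/2}\sqrt{2\ln\frac1{\pi\eta\rho}}.\tag{13}$$

**Step 2: scaling forces the ADOS to vary.** Jensen's inequality gives $\rho(i)\ge c$, and $\rho(i\eta)\le1/(\pi\eta)$. So the upper bound in Eq. (7) extends to $t\eta>1$ with a larger constant. For $T\ge\eta_*$, use the Poisson formula
$$\rho(i\eta_*+iT)=\int\frac{T\,dE}{\pi(E^2+T^2)}\,\rho(E+i\eta_*).\tag{14}$$
Applied with $T'$ in place of $T$, it shows that
$$\int_{|E|\le T'}\rho(E+i\eta_*)\,dE\le2\pi T'\rho(i\eta_*+iT').$$
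Summing over dyadic $T'$, the region $|E|>\Lambda T$ contributes a fraction at most $C\Lambda^{a_2-1}$ of Eq. (14). Fix $\Lambda$ so that this fraction is below $1/2$.

Next take $T=t\eta_*$, with the constant $t$ so large that $\rho(i\eta_*+iT)\ge4\rho(i\eta_*)$. Then $\rho(E+i\eta_*)\ge2\rho(i\eta_*)$ for some $|E|\le\Lambda T$. By the mean value theorem, at some $\omega=E+i\eta_*$ with $|E|\le\Lambda t\eta_*$,
$$\eta_*|\partial_E\ln\rho|\ge\kappa_0:=\frac{\ln2}{\Lambda t}.$$

**Step 3: return to $E=0$.** The resolvents at $\omega$ and $i\eta_*$ differ by a function of $H$ which, like its inverse, has norm at most $1+\Lambda t$. In the Hilbert–Schmidt norm per site and orbital, with $\hat x_j$ the position operator,
$$\frac{\pi\rho}\eta=\|\mathcal G\|_2^2,\qquad \frac{\pi\rho\,\ell^2}\eta=\sum_j\|\mathcal G[\hat x_j,D]\mathcal G\|_2^2.$$
Hence $\rho$ and $\ell$ at the two points are comparable. Also $\rho(i\eta_*)\ge\eta_*\rho(i)$. Equation (13) with $n=\ell(\omega)\sqrt{2/\kappa_0}$ now gives Eq. (8). ∎

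*RG analysis.* This paragraph is perturbative and is not used in the proofs. For $d>4$, expanding Eq. (5) at small $\phi$ and long wavelengths gives
$$-c_2\nabla^2\phi+\mathcal V'(\phi)=\omega-V,\qquad \mathcal V=\tfrac12[1-\Delta I_1(0)]\phi^2-\tfrac14u_4\phi^4,$$
with $c_2>0$ and $u_4=\Delta I_2(0)>0$. This is the zero-temperature random-field equation [1], with the sign of the quartic term reversed.

Eliminating a momentum shell adds $-\frac{\sigma^2}2\int_q(c_2q^2+\mathcal V'')^{-1}$ to $\mathcal V$. Thus $u_4$ grows by $18u_4^2\sigma^2\int_q(c_2q^2)^{-3}$, and the dimensionless coupling $w\propto u_4\sigma^2$ obeys
$$\frac{dw}{dl}=(6-d)w+18w^2.$$
Weak coupling is irrelevant for $d>6$ and marginally relevant at $d=6$. For $d<6$ there is no weak-coupling fixed point with $w>0$.

The argument for $z=d/2$ in Ref. [7] rests on a flow of the form $d\sigma^2/dl=(2z-d)\sigma^2$. This fixes $z$ only if $\sigma^2$ approaches a nonzero value. For $d>6$, Theorem 2 realizes the other possibility, $z=3<d/2$. Near $d=2$, the two-loop result also lies below $d/2$ [15].

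*Summary and discussions.* The mean-field critical point of dirty Weyl fermions is unstable in $d=4$ and $5$. At $N=\infty$ we have found the scale at which it fails, and have shown that for $d\ge6$ it survives a weak random potential over a window wider than any power of $\sigma$. Its exponents differ from the values $\beta=d/4$ and $\rho\sim|E|$ that follow from $\nu=1/2$, $z=d/2$ and the scaling form of Ref. [7]. A measured $\nu\approx1/2$ therefore does not by itself indicate mean-field behavior.

The results have three limits. Theorem 2 concerns $N=\infty$ and weak $\sigma$; we have not shown that the $N=1$ model is attracted to the mean-field point for $d>6$. Theorem 1 covers $N=1$, but uses the Gaussian distribution. Finally, neither theorem determines what replaces mean-field scaling in $d\le5$, and the value $z\approx d/2$ measured there is compatible with Eq. (8).

## Supplemental Material: proof of Theorem 2

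We introduce a few random fields that measure the departure from the SCBA. If they are small, all propagators are close to their SCBA forms (Sec. S3). The fields then depend weakly on $V$ (Sec. S4), and concentration shows that they are even smaller than assumed (Sec. S5).

### S1. Locality and exact identities

For $\eta\le2$, the Combes–Thomas estimate [16] bounds the kernels of $\mathcal G$ and $G$ by $C\eta^{-1}e^{-c\eta|x-y|}$, uniformly in $N$ and $V$. Cut the bonds on the boundary of a box of side $L$ centered at the origin. The resolvent identity shows that altering $V$ outside the box changes $\rho$ and $\ell^2$ by at most $C\eta^{-C}e^{-c\eta L}$.

Take an even $L\asymp m_*^{-5}$ and repeat the potential in the box periodically on $\mathbb Z^d$. The error is exponentially small in $1/m_*$. It therefore suffices to treat this periodic system in the region
$$m_*^4\le\eta\le2,\qquad m\ge m_*/2,\qquad \Delta_0/2\le\Delta\le2\Delta_0.\tag{S1}$$
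We write $(f,f')$ for the inner product averaged over a period. The law of $\phi$ is translation invariant, since translations change $D$ only by a gauge transformation.

Put $\omega=i\eta$, $h=\mathrm{Im}\,\phi$, $m=\langle h_x\rangle$ and $r=h/m$. Since $|g_x|\le1/h_x$, we have $\eta\le h\le C$. In the real gauge, $G=X+iY$ is symmetric and $Y=Gh\bar G$. Hence
$$(1-F)h=\eta,\tag{S2}$$
and $\|F\|<1$ by the Schur test. With $\circ$ the entrywise product, define
$$A=1-\Delta\,G\circ G=1-F+S+iU,\qquad S=2\Delta\,Y\circ Y,\qquad U=-2\Delta\,X\circ Y.$$
Its inverse $R$ is bounded entrywise by $(1-F)^{-1}$. Differentiating Eq. (5) gives
$$\delta\phi=R\,(i\,\delta\eta+g\,\delta\Delta-\delta V).\tag{S3}$$
Since $\|\Delta\,G\circ G\|<1$, it follows that $\partial_\eta m=\langle\mathrm{Re}\,(1,R1)\rangle>0$.

Finally, $V\to-V$ sends $G_{xy}$ to $-(-1)^{\sum_j(x_j-y_j)}\bar G_{xy}$. So $h$ is even in $V$, while $U$ and $\mathrm{Re}\,g$ are odd.

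### S2. Clean kernels

Write $f\prec f'$ if $|f|\le C\lambda^Cf'$, with $C$ depending only on $d$. Let
$$w_a(x)=(1+|x|)^{-a}(1+m|x|)^{-4}.$$
For a kernel, $T\prec w_a$ means $T_{xy}\prec w_a(x-y)$. Splitting the convolution according to the nearer endpoint gives
$$w_a*w_b\prec w_{a+b-d}\qquad(0<a,b\le d<a+b).\tag{S4}$$
Moreover,
$$\sum_xw_d(x)\prec1,\qquad \|w_{d-3}\|_2\prec m^{-\max(6-d,0)/2}.\tag{S5}$$
The second bound is the source of the dimension six.

Let $M^2=m^2+\eta/m$. Let $\mathfrak d=(\nabla_1,\dots,\nabla_d,M)$, where $\nabla_j$ is the forward difference, and let $\theta=\mathfrak d(\mathfrak d^*\mathfrak d)^{-1}$. Then $\mathfrak d^*\theta=\theta^*\mathfrak d=1$. Let $\nabla^{(2)}$ denote differences over two lattice steps.

A superscript $0$ marks quantities built from $G^0=(D-im)^{-1}$. Define
$$(Kf)_x=\sum_yF^0_{xy}(f_x-f_y)+\frac\eta mf_x+(S^0f)_x.$$
Its symbol is $K(q)=\eta/m+\Delta[I_1(m)-\Pi(q)]$, where
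$$\Pi(q)=\int_k\frac{s(k)\cdot s(k+q)-m^2}{[s^2(k)+m^2][s^2(k+q)+m^2]}.$$
In particular, $K(0)=\eta/m+2\Delta m^2I_2(m)\prec M^2$.

**Lemma 1.** The following bounds hold:
$$K^{-1}\prec w_{d-2},\qquad G^0,\ \theta,\ \mathfrak dK^{-1}\prec w_{d-1},\qquad \nabla^{(2)}G^0,\ \theta\mathfrak d^*,\ \mathfrak dK^{-1}\mathfrak d^*\prec w_d.$$

*Proof.* Let $\kappa(q)=m+\mathrm{dist}(q,\pi\mathbb Z^d)$. Suppose that the $n$th derivatives of a symbol are $\prec\kappa^{-b-n}$ for $n\le d+5$, where $0\le b<d$. The dyadic shell $\kappa\asymp t$ then contributes $\prec t^{d-b}(1+t|x|)^{-d-5}$ to its kernel. Summing over shells shows that the kernel is $\prec w_{d-b}$. This applies directly to the bounds involving $\theta$ or $G^0=(D+im)(D^2+m^2)^{-1}$.

For $K$, the nearest-neighbor entries of $F^0$ are bounded below, and the symbol of $S^0$ is at least $cm^2$. Hence $K(q)\ge c(|q|^2+M^2)$ on the Brillouin zone.

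In $\Pi$, split the two propagators into dyadic shells of scales $t\le t'$, and let all derivatives act on the one with scale $t'$. The pair contributes $O(t^{d-1}t'^{-1-n})$, and vanishes unless $t'\ge c\kappa(q)$. Since $d\ge4$, for $n\ge2$ we get
$$\partial_q^nK\prec1+\kappa^{d-2-n}\prec\kappa^{2-n}.$$
Evenness gives $\partial_qK\prec|q|$. Therefore $\partial_q^n(1/K)\prec\kappa^{-n}/K$, which gives the required symbol bounds. ∎

### S3. Deterministic estimates

Define
$$\mathcal R=(rAr)^{-1},\qquad \mathcal U=rUr/m,\qquad u=\mathcal U1,\qquad u'=r\,\mathrm{Re}\,g,$$
and $J=\theta u$, $J'=\theta u'$. Then
$$R=r\mathcal Rr,\qquad \mathrm{Im}\,\mathcal R=-m\mathcal R\,\mathcal U\bar{\mathcal R},\qquad u=\mathfrak d^*J,\qquad u'=\mathfrak d^*J'.\tag{S6}$$

For $\alpha\in\{0,1\}^d$, let $\chi_\alpha$ be the indicator of the class $x\equiv\alpha\pmod2$. In the gauge (3), $D\chi_\alpha=0$. In that gauge define the correctors $\Psi_\alpha=-imG\chi_\alpha$, which equal $\chi_\alpha$ when $V=0$.

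The *control fields* are $r-1$, $\Psi_\alpha-\chi_\alpha$, $J$ and $J'$. Let $\Theta$ be the largest of their sup norms. Fix $\varepsilon=\lambda^{-P'}$, with $P'$ so large that every quantity $\prec\varepsilon$ below is $O(1/\lambda)$.

Say that $f$ has *order $a$ at $v$* if $f\prec w_a(\cdot-v)$ and $\mathfrak df\prec w_{a+1}(\cdot-v)$. Such a function satisfies
$$f_x-f_y\prec(1+|x-y|)\,[w_{a+1}(x-v)+w_{a+1}(y-v)].\tag{S7}$$
If $|x-y|\le|x-v|/2$, this follows by summing $\nabla f$ along a path. Otherwise it follows from the bound on $f$. The row $\theta_v$ of $\theta$ has order $d-1$ at $v$.

**Lemma 2.** Suppose that $\Theta\le\varepsilon$.

(a) $G-G^0\prec\varepsilon w_{d-1}$.

(b) $\mathcal R\prec w_{d-2}$, $\ \mathfrak d\mathcal R\prec w_{d-1}$, $\ \mathcal R\mathfrak d^*\prec w_{d-1}$, and $\mathfrak d(\mathcal R-K^{-1})\mathfrak d^*\prec\varepsilon w_d$.

(c) Let $T$ be $\mathcal U$, or multiplication by $u$ or $u'$. If $f$ has order $a\in\{d-1,d-2\}$, then $\mathcal RTf$ and $\bar{\mathcal R}Tf$ have order $a-1$.

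*Proof.* (a) Work in the gauge (3) and tile the lattice by cells of $2^d$ sites. Let $x^\alpha$ be the site of class $\alpha$ in the cell of $x$, and set $(\hat\Psi f)_x=\sum_\alpha\Psi_\alpha(x)f(x^\alpha)$. Since $(D-\phi)\Psi_\alpha=-im\chi_\alpha$,
$$[(D-\phi)\hat\Psi f]_x=-imf_x+\sum_{y,\alpha}D_{xy}\Psi_\alpha(y)[f(y^\alpha)-f(x^\alpha)].$$
With $\chi_\alpha$ in place of $\Psi_\alpha$, the last sum is $(Df)_x$. Also $y^\alpha-x^\alpha\in\{0,\pm2e_j\}$. Hence
$$(D-\phi)\hat\Psi=D-im+\mathcal E\nabla^{(2)},$$
where $\mathcal E$ has finite range and entries $O(\varepsilon)$. Therefore
$$G=\hat\Psi G^0(1+\mathcal E\nabla^{(2)}G^0)^{-1}.$$
The Neumann series converges by Lemma 1 and Eq. (S4), and (a) follows.

From $Y=Gh\bar G$ we get $Y-Y^0\prec\varepsilon mw_{d-2}$. Also $X^0\circ Y^0=0$, because $X^0$ connects opposite sublattices and $Y^0$ equal ones. Since $d\ge4$, we obtain
$$rFr-F^0\prec\varepsilon w_{d+2},\qquad rSr-S^0\prec\varepsilon m^2w_d,\qquad \mathcal U\prec\varepsilon w_{d+1}.\tag{S8}$$

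(b) The discrete product rule gives
$$uf=\mathfrak d^*(Jf)+\sum_j(J_j\nabla_jf)(\cdot-e_j),\qquad (\mathcal Uf)_x=u_xf_x+\sum_y\mathcal U_{xy}(f_y-f_x).\tag{S9}$$
The first identity also holds for $u'$ and $J'$. By Eqs. (S7) and (S8), for $f$ of order $a\le d-1$,
$$Tf=\mathfrak d^*(\tilde Jf)+f_1,\qquad f_1\prec\varepsilon w_{a+1},\tag{S10}$$
where $\tilde J$ is $J$ or $J'$.

Equation (S2) gives
$$[r(1-F)rf]_x=\sum_yr_xF_{xy}r_y(f_x-f_y)+\frac\eta mr_xf_x.\tag{S11}$$
Write $rAr-K=\mathfrak d^*\mathcal T\mathfrak d$, with $\mathcal T=\theta(rAr-K)\theta^*$. We claim that $\mathcal T\prec\varepsilon w_d$. There are three kinds of terms.

- The hopping term contributes
$$\tfrac12\sum_{x,y}(rFr-F^0)_{xy}[\theta_v(x)-\theta_v(y)][\theta_{v'}(x)-\theta_{v'}(y)].$$
This is $\prec\varepsilon w_d(v-v')$ by Eqs. (S7), (S8) and (S4).
- The terms $(\eta/m)(r-1)$ and $rSr-S^0$ are $\prec\varepsilon M^2w_d$. Use $M\theta\prec w_d$ on both sides.
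- For $im\,\mathcal U$, apply Eq. (S10) to $\theta_{v'}$. This gives $i\theta\mathfrak d^*(Jm\theta_{v'})+im\theta f_1\prec\varepsilon\,w_d*w_d$.

This proves the claim. Now
$$\mathcal R=K^{-1}-K^{-1}\mathfrak d^*\,\mathcal T(1+\mathfrak dK^{-1}\mathfrak d^*\mathcal T)^{-1}\,\mathfrak dK^{-1},$$
and (b) follows from Lemma 1 and Eq. (S4).

(c) Insert Eq. (S10) and use (b):
$$\mathcal RTf\prec w_{d-1}*w_a+w_{d-2}*w_{a+1}\prec w_{a-1},$$
$$\mathfrak d\mathcal RTf\prec w_d*w_a+w_{d-1}*w_{a+1}\prec w_a.$$
The same holds for $\bar{\mathcal R}$. ∎

### S4. Sensitivity to the potential

**Lemma 3.** On $\{\Theta\le\varepsilon\}$, each control field at each site has a gradient, with respect to the $L^d$ variables $V_y$, of Euclidean norm at most $B$, where $B\prec m_*^{-\max(6-d,0)/2}$.

*Proof.* The quantities $m$, $M$ and $\theta$ are not random. We show that the kernel relating $\delta V$ to each variation is $\prec w_{d-3}$. Equation (S5) then gives the result. Summing the kernel over periodic images costs only a constant, since $mL\ge1$.

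Let $\tau=\delta h/h$. By Eqs. (S3) and (S6),
$$\delta\phi=-r\mathcal Rr\,\delta V,\qquad \tau=\mathcal R\,\mathcal U\bar{\mathcal R}\,r\,\delta V.\tag{S12}$$
A column of $\bar{\mathcal R}$ has order $d-2$. By Lemma 2(c), $\delta r=r\tau$ has kernel $\prec w_{d-3}$. Next, $\delta\Psi_\alpha=G\,\delta\phi\,\Psi_\alpha$ has kernel $\prec w_{d-1}*w_{d-2}\prec w_{d-3}$.

For $J$, start from $(Uh)_x=-\Delta\,\mathrm{Im}(GhG)_{xx}$. Its variation is
$$\delta(Uh)_x=-\Delta\sum_y\Big\{2\,\mathrm{Im}\big[G_{xy}(GhG)_{yx}\delta\phi_y\big]+\mathrm{Im}(G_{xy}^2)\,\delta h_y\Big\}.$$
Since $GhG=Y+2iGhY$,
$$G_{xy}(GhG)_{yx}-X_{xy}Y_{xy}\prec m^2w_{2d-4}\le m^2w_d.$$
Thus $\delta(Uh)=2U\delta h$, up to a term $\prec m^2w_d*|\delta\phi|$. Because $u=h(Uh)/m^3$, we obtain
$$\delta u=(u+2\mathcal U)\tau+\mathrm{rem},\qquad \delta u'=u'\tau+\mathrm{rem}',$$
with both remainders $\prec w_d*|\delta\phi|$. For $u'$ we used $\delta g=(G\circ G)\delta\phi$.

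The remainders contribute kernels $\prec w_{d-1}*w_d*w_{d-2}\prec w_{d-3}$ to $\delta J$ and $\delta J'$. The operators $\mathcal R$ and $\mathcal U$ are symmetric, so the main kernels at $v$ are
$$r\,\bar{\mathcal R}\,\mathcal U\,\mathcal R(u+2\mathcal U)\theta_v\qquad\text{and}\qquad r\,\bar{\mathcal R}\,\mathcal U\,\mathcal Ru'\theta_v.$$
Two applications of Lemma 2(c) lower the order from $d-1$ to $d-3$. ∎

### S5. Concentration

Choose $P$ so large that Eq. (10) implies $\sigma B\le\varepsilon/\lambda^2$. We use Gaussian concentration [17]: a $B$-Lipschitz function of $V$ deviates from its mean by more than $t$ with probability at most $2e^{-t^2/(2\sigma^2B^2)}$.

**Lemma 4.** Throughout the region (S1), $\mathrm{Prob}(\Theta>\varepsilon)\le Ce^{-c\lambda^4}$.

*Proof.* We first compute the means of the control fields. We have $\langle r\rangle=1$ by definition. Also $\langle J\rangle=\langle J'\rangle=0$, because $u$ and $u'$ are odd in $V$.

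The reflection $y_j\to2x_j-y_j$, combined with the sign $(-1)^{y_j}$, preserves $D$, the parity classes and the law of $V$. Hence $\langle\Psi_\alpha(x)\rangle$ vanishes unless $x$ is in class $\alpha$. So $\langle\Psi_\alpha\rangle=\psi_\alpha\chi_\alpha$ for a constant $\psi_\alpha$, which is real by the symmetry $V\to-V$.

By Lemma 3, $\Theta_1=\min(\Theta,\varepsilon)$ is globally $B$-Lipschitz. Suppose that $\langle\Theta_1\rangle\le\varepsilon/2$. Then
$$\mathrm{Prob}(\Theta>3\varepsilon/4)\le2e^{-\lambda^4/32}.\tag{S13}$$

Multiply each control field by the piecewise linear function of $\Theta$ that equals $1$ below $3\varepsilon/4$ and $0$ above $\varepsilon$. The product is globally $5B$-Lipschitz. The Combes–Thomas estimate bounds each field by $e^{C\lambda}$ for every $V$. By Eq. (S13), the cutoff therefore changes its mean negligibly.

There are at most $e^{C\lambda}$ field components in a period. With probability at least $1-e^{C\lambda-c\lambda^2}$, all of them are within $C\varepsilon/\lambda$ of their means, and $\Theta\le\varepsilon$.

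The identity $G-G^\dagger=2iG^\dagger hG$ gives
$$\mathrm{Re}\,(\chi_\alpha,\Psi_\alpha)=(\Psi_\alpha,r\Psi_\alpha).$$
On the event just described, this reads $\psi_\alpha=\psi_\alpha^2+O(\varepsilon/\lambda)$, and we also have $|\psi_\alpha-1|\le2\varepsilon$. Hence $\psi_\alpha=1+O(\varepsilon/\lambda)$, and $\Theta\le C\varepsilon/\lambda$ on that event. We have shown that
$$\langle\Theta_1\rangle\le\varepsilon/2\quad\Longrightarrow\quad\langle\Theta_1\rangle\le\varepsilon/4.$$

The mean $\langle\Theta_1\rangle$ is continuous in the parameters and vanishes at zero potential. At $\eta=2$, where $m\ge2$, raise the potential strength from $0$ to $\sigma$. Then lower $\eta$. Since $\partial_\eta m>0$, these paths reach every point of (S1) without leaving it. So $\langle\Theta_1\rangle\le\varepsilon/4$ throughout, and Eq. (S13) holds. ∎

### S6. Equation of state and diffusion length

Every quantity averaged below is at most $e^{C\lambda}$ for all $V$, by Sec. S1. Every main term is at least $e^{-C\lambda}$. By Lemma 4 we may therefore work on $\{\Theta\le\varepsilon\}$.

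Equations (S2) and (S8), with $\sum_yF^0_{xy}=\Delta I_1(m)$, give
$$1-\eta/m=\Delta I_1(m)+o(1),\qquad \mathrm{Im}\,g_x=m[I_1(m)+o(1)].\tag{S14}$$
The second relation is the formula for $\rho$ in Eq. (12).

**Derivatives of $m$.** The $M$-components of Lemmas 1 and 2(b) show that, as operators on bounded functions,
$$\|\mathcal R-K^{-1}\|\prec\varepsilon/M^2,\qquad \|K^{-1}\|,\|\mathcal R\|\prec M^{-2},\qquad \|\mathfrak d\mathcal R\|\prec M^{-1},\qquad \|\mathfrak d\mathcal R\mathfrak d^*\|\prec1.$$
Hence $\mathcal Rr=[1+o(1)]/K(0)$. Equation (S3) gives
$$\partial_\eta m=\langle(r,\mathrm{Re}\,\mathcal R\,r)\rangle,\qquad \partial_\Delta m=\big\langle(r\,\mathrm{Im}\,g,\mathrm{Re}\,\mathcal R\,r)+(J',\mathfrak d\,\mathrm{Im}\,\mathcal R\,r)\big\rangle.$$
Apply Eq. (S9) to $f=\bar{\mathcal R}r$, for which $f\prec M^{-2}$ and $\mathfrak df\prec M^{-1}$. This gives $\mathfrak d\mathcal R\,\mathcal Uf\prec\varepsilon/M^2$. By Eq. (S6), the term containing $J'$ is $\prec\varepsilon^2m/M^2$. Therefore
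$$\partial_\eta m=\frac{1+o(1)}{K(0)},\qquad \partial_\Delta m=\frac{[1+o(1)]\,mI_1(m)}{K(0)}.\tag{S15}$$

**Choice of $\Delta_*$.** Let $m_1=m_*/2$ and $\eta_1=\eta_0(m_1)$, so that $\eta_1\ge m_*^4$.

At $\Delta=2\Delta_0$, Eq. (S14) forces $m\ge c$ throughout (S1). By continuity in $\eta$, we have $m>m_1$ at $\eta_1$. At $\Delta=\Delta_0/2$, Eq. (S14) forces $\eta/m\ge1/3$ throughout (S1). Since $\eta_1/m_1$ is small, we have $m<m_1$ at $\eta_1$.

So some $\Delta_*$ has $m(\eta_1,\Delta_*)=m_1$. Equation (S14) gives $\Delta_*=\Delta_0+o(1)$.

**The critical line.** At $\Delta_*$, regard $\eta$ as a function of $m\in[m_1,2]$. Equation (S15) gives
$$\frac{d\eta}{dm}=[1+o(1)]\Big[\frac\eta m+2\Delta_0m^2I_2(m)\Big].$$
The function $\eta_0(m)$ solves this equation without the error term, and $\eta_0/m\asymp m^2I_2(m)$. The ratio $\varrho=\eta/\eta_0$ therefore obeys
$$\eta_0\frac{d\varrho}{dm}=2\Delta_0m^2I_2(m)\,[1-\varrho+o(1)(1+\varrho)],\qquad \varrho(m_1)=1.$$
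This flow points toward $\varrho=1$ outside an interval of width $o(1)$. Hence $\varrho=1+o(1)$ for all $m\in[m_1,2]$.

**Away from the critical line.** Along a curve of constant $m\in[m_1,2]$, Eq. (S15) gives
$$\frac{d(\eta/m)}{d\Delta}=-[1+o(1)]\,I_1(m).$$
Follow the curve from the larger of $\Delta$ and $\Delta_*$ to the smaller. Then $\eta$ increases and remains below $m$, so the curve stays in (S1). Since $\partial_\eta m>0$, it joins the given point to the critical line. Integration gives Eq. (11).

**Diffusion length.** Fix a direction $j$. Let $F'_{xy}=(x_j-y_j)F_{xy}$ and $F''_{xy}=(x_j-y_j)^2F_{xy}$. Differentiate $(1-F)^{-1}$ twice with respect to the Bloch momentum, and use $(1-F)^{-1}1=h/\eta$. By Eq. (6), the period average of $\sum_y(x_j-y_j)^2Q_{xy}$ is
$$\frac1{\Delta\eta^2}\Big[(h,F''h)-2\big(F'h,(1-F)^{-1}F'h\big)\Big].\tag{S16}$$
By Eq. (S8), the first term in brackets is $m^2[\sum_yy_j^2F^0_{0y}+o(1)]$. The second inner product equals
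$$\sup_f\frac{(rf,F'h)^2}{(rf,(1-F)rf)},$$
where $f$ ranges over real periodic functions. By Eq. (S11), the denominator is at least $c(\nabla f,\nabla f)$.

Antisymmetry of $F'$ shows that $(rf,F'h)$ is the period average of
$$\frac m2\sum_y(x_j-y_j)\,r_xF_{xy}r_y\,(f_x-f_y).$$
This average vanishes when $rFr$ is replaced by $F^0$. By Eq. (S8), it is therefore $\prec\varepsilon m(\nabla f,\nabla f)^{1/2}$. So the second term in Eq. (S16) is $\prec\varepsilon^2m^2$ and is negligible.

Finally, Parseval's identity gives
$$\sum_y|y|^2F^0_{0y}=\Delta\int_k\frac{d-s^2}{(s^2+m^2)^2}.$$
Sum Eq. (S16) over $j$ and divide by $\sum_y\langle Q_{0y}\rangle=[1+o(1)]\,mI_1(m)/\eta$. This gives the formula for $\ell$ in Eq. (12). At $V=0$ the same computation is exact in any dimension and gives $\ell$ in Eq. (1). This completes the proof of Theorem 2. ∎
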